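\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\BM}{\mathcal B_M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\renewcommand{\d}{\mathrm d}
\renewcommand{\i}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Destruction of solitons by L\'evy noise]{Destruction of solitons and large data decay for stochastic nonlinear Schr\"odinger equations driven by L\'evy noise}
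\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long time behaviour of the mass-subcritical nonlinear Schr\"odinger equation on $\RR^n$ with a nonlinear, mass preserving L\'evy noise in the Marcus form. We show that an arbitrarily weak noise disperses solutions of the focusing equation of any size, ground states included: almost surely, the time average of the potential energy tends to zero. For $n=1$ this holds for all data in $H^1$, and for all data in $L^2$ if the nonlinearity is at least quadratic. For $n\ge2$ it holds for all radial data in $H^1$. The noise coefficient is only required to be non-constant near zero intensity, and this condition is necessary. In every dimension, without symmetry or moment assumptions, the Dirac mass at zero is the only invariant probability measure on $H^1$.

\medskip
\noindent\textbf{Keywords:} Nonlinear Schr\"odinger equation, L\'evy noise, Marcus canonical form, soliton, invariant measure, interaction Morawetz estimate.

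\noindent\textbf{AMS Subject Classification.} 60H15; 35Q55; 35B40; 37L40; 60G51
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the behaviour, as $t\to\infty$, of solutions of the equation
\begin{equation}\label{SNLS}
\begin{split}
\d u&=\i\big[\Delta u-\lambda|u|^{2\sigma}u\big]\d t-\i\sum_{j=1}^m g_j(|u|^2)u\diamond\d L_j(t),\quad t>0,\ x\in\RR^n,\\
u(0)&=u_0.
\end{split}
\end{equation}
Here $\lambda\in\RR$, $0<\sigma<\frac2n$, the function $g=(g_1,\dots,g_m)$ takes values in $\RR^m$, and $L$ is a centred L\'evy process with bounded jumps, possibly with a Gaussian part. The symbol $\diamond$ denotes the Marcus integral \cite{Marcus}, which is the Stratonovich integral when $L$ is continuous.

Equation \eqref{SNLS} describes waves in a medium whose nonlinear response fluctuates at random, for instance an inhomogeneous optical fibre. The noise preserves the mass and the momentum. For $\lambda<0$ the equation without noise has solitons of every mass, and they are orbitally stable \cite{CL}. The basic question is whether such coherent structures survive the noise. Formal and numerical studies of related models suggest that they do not \cite{ABP,AG}. A proof cannot be perturbative, since the solution eventually leaves the neighbourhood of the initial soliton. It must also exclude, for example, a random bound state which keeps changing its shape, its position and its velocity.

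The Cauchy problem is well understood. For Gaussian noise we refer to de Bouard and Debussche \cite{BD}, Brze\'zniak and Millet \cite{BM}, Hornung \cite{Hor}, and Sauerbrey and van Winden \cite{SW}. For pure jump noise, Brze\'zniak, Liu and Zhu \cite{BLZ} proved a stochastic Strichartz estimate and deduced that \eqref{SNLS} is globally well posed in $L^2(\RR^n)$. Their paper is our starting point.

Much less is known for large times when the noise is conservative. Herr, R\"ockner and Zhang \cite{HRZ}, and for Marcus noise Liu, Xu, Yang and Zhang \cite{LXYZ}, proved scattering when the total intensity of the noise is finite. Fan, Xu and Zhao \cite{FXZ} treated a defocusing equation with a small localized noise which does not decay in time. Fukuizumi, Killip and Vi\c san \cite{FKV} recently proved scattering of small solutions on the line for a cubic nonlinearity with a white noise coefficient. For Markovian potentials, see Pillet \cite{Pil} and Beceanu and Soffer \cite{BS}. Invariant measures have been studied in the presence of damping, see e.g. \cite{EKZ,BFZ}. We know of no earlier result describing the long time behaviour of large solutions of \eqref{SNLS} in the focusing case.

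We show that the fate of solitons is decided by the following condition:
\begin{equation}\label{ND}
\EE\big(g'(s)\cdot L(1)\big)^2>0\quad\text{for some arbitrarily small values of }s>0.
\end{equation}
If $m=1$ and $L\neq0$, it says that $g$ is not constant on any interval $[0,\delta]$. A typical example is the saturated Kerr coefficient $g(s)=\varepsilon s/(1+s)$ with any $\varepsilon\ne0$.

The proof has three ingredients. Firstly, from a solution which does not disperse we extract a non-zero measure which is stationary modulo translations and Galilean boosts. The construction is in the spirit of the compactification of Mukherjee and Varadhan \cite{MV} and of its use for polymers by Bates and Chatterjee \cite{BC}. No tightness is needed: a weak limit is always subinvariant, and conservation of mass turns subinvariance into invariance. Secondly, a virial identity shows that this measure has finite mean kinetic energy in its rest frame. We use the interaction Morawetz identities of Colliander, Grillakis and Tzirakis \cite{CGT} and of Planchon and Vega \cite{PV}. Frequency truncations of such identities were used by Dodson \cite{Dod} at the mass-critical exponent; for $L^2$ data we work with a finite difference version. Thirdly, the noise strictly increases the mean energy, which is impossible in a stationary regime.

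Our main results are as follows. We put $q_*=2+\frac4n$.

\begin{theorem}\label{main}
Let $0<\sigma<\frac2n$ and let Assumption \ref{assu} hold. If $\lambda<0$, assume also \eqref{ND}. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $n=1$, $\sigma\ge\frac12$ and $u_0\in L^2(\RR)$;
\item[(b)] $n=1$ and $u_0\in H^1(\RR)$;
\item[(c)] $n\ge2$ and $u_0\in H^1(\RR^n)$ is radial.
\end{enumerate}
Then, $\PP$-a.s., the solution of \eqref{SNLS} satisfies
\begin{equation}\label{decay}
\lim_{T\to\infty}\frac1T\int_0^T\|u(t)\|_{L^q(\RR^n)}^q\,\d t=0\quad\text{for all }q\in(2,q_*).
\end{equation}
In case (a) the convergence also holds in $L^1(\Omega)$, uniformly for $u_0$ in bounded subsets of $L^2(\RR)$, and $\delta_0$ is the only invariant probability measure on $L^2(\RR)$.

Conversely, if $\lambda<0$ and \eqref{ND} fails, then there is a non-zero radial $u_0\in H^1(\RR^n)$ such that $|u(t)|=|u_0|$ for all $t\geq0$.
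\end{theorem}

\begin{theorem}\label{main2}
Let $n\ge1$, $0<\sigma<\frac2n$ and let Assumption \ref{assu} hold. If $\lambda<0$, assume also \eqref{ND}. Then $\delta_0$ is the only invariant probability measure of \eqref{SNLS} on $H^1(\RR^n)$. Moreover, for every $u_0\in H^1(\RR^n)$, $\PP$-a.s., the convergence \eqref{decay} holds along every sequence $T_k\to\infty$ such that $\|\nabla u(T_k)\|_{L^2}/T_k\to0$.
\end{theorem}

The exponent $q=2\sigma+2$ in \eqref{decay} gives the potential energy. By H\"older's inequality, \eqref{decay} implies that $\sup_y\int_{|x-y|\le R}|u(t,x)|^2\d x\to0$ for every $R$, along a set of times of density one. So no soliton survives, wherever it moves. Case (a) includes the focusing cubic equation. For $\lambda>0$ and $g=0$ it is an $L^2$ counterpart, in the Ces\`aro sense, of the decay theorem of Visciglia \cite{Vis} for $H^1$ solutions.

Let us also say what is not proved. We obtain no rate, and we do not remove the time average. For non-radial data in dimension $n\ge2$ we do not know whether $\|\nabla u(t)\|_{L^2}=o(t)$; by Theorem \ref{main2}, this bound is all that is needed for \eqref{decay}. As in \cite{BLZ}, the coefficient $g$ is bounded.

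Section 2 contains the assumptions and the linear estimates. In Section 3 we use a truncated equation to derive the properties of solutions that we need. Section 4 deals with stationary measures modulo symmetries, and Section 5 proves their regularity on the line. The two theorems are proved in Section 6.

\section{Notations and Strichartz estimates}

We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ with the usual conditions. Let $B=\{z\in\RR^m:0<|z|\le1\}$ and
\[
L(t)=\sum_{k=1}^m e_kW_k(t)+\int_0^t\int_Bz\,\tilde N(\d s,\d z).
\]
Here the vectors $e_k\in\RR^m$ may vanish, the $W_k$ are independent Brownian motions, and $\tilde N$ is a compensated Poisson random measure whose intensity $\nu$ satisfies $\int_B|z|^2\nu(\d z)<\infty$. For $\eta\in\RR^m$ we put
\[
Q(\eta)=\EE(\eta\cdot L(1))^2,\qquad
\psi(\eta)=\frac12\sum_k(e_k\cdot\eta)^2+\int_B\big(1-e^{-\i z\cdot\eta}-\i z\cdot\eta\big)\nu(\d z).
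\]
Then $|\psi(\eta)|\le\frac12Q(\eta)\le C|\eta|^2$.

\begin{assumption}\label{assu}
$g\in C^1([0,\infty);\RR^m)$ and $\sup_{s\ge0}\big(|g(s)|+(1+s)|g'(s)|\big)<\infty$.
\end{assumption}

For $g$ of class $C^1$ this means that the maps $y\mapsto g_j(|y|^2)y$ are Lipschitz on $\CC$, as assumed in \cite{BLZ}. Multiplying $u$ by $e^{\i g(0)\cdot L(t)}$ replaces $g$ by $g-g(0)$ and leaves $|u|$ and $|\nabla u|$ unchanged. Hence we assume from now on that $g(0)=0$.

The Marcus map is $\Phi(z,y)=e^{-\i z\cdot g(|y|^2)}y$, and \eqref{SNLS} stands for
\begin{equation}\label{Ito}
\d u=\big[\i\Delta u+F(u)+D(u)\big]\d t+\sum_kG_k(u)\,\d W_k+\int_BG(z,u(t-))\,\tilde N(\d t,\d z),
\end{equation}
where
\begin{align*}
F(y)&=-\i\lambda|y|^{2\sigma}y, & D(y)&=-\psi(g(|y|^2))y,\\
G_k(y)&=-\i e_k\cdot g(|y|^2)y, & G(z,y)&=\Phi(z,y)-y.
\end{align*}
The functions $D$, $G_k$ and $|z|^{-1}G(z,\cdot)$ are Lipschitz and bounded by $C\min(|y|,|y|^3)$, uniformly in $z\in B$.

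\begin{remark}\label{rule}
Let $\Theta$ be a $C^2$ functional and $f(z)=\Theta(\Phi(z,u(t-)))$. In the It\^o formula for $\Theta(u(t))$, the terms coming from $D$, $G_k$ and $G$ add up to
\[
\sum_ke_k\cdot\nabla f(0)\,\d W_k+\int_B(f(z)-f(0))\,\tilde N(\d t,\d z)+\mathcal Lf(0)\,\d t,
\]
where $\mathcal L$ is the generator of $L$. For $f(z)=z\cdot\eta$ this is $\eta\cdot\d L$. For $f(z)=(z\cdot\eta)^2$ we have $\mathcal Lf(0)=Q(\eta)$, and for $f(z)=e^{-\i z\cdot\eta}$ we have $\mathcal Lf(0)=-\psi(\eta)$.
\end{remark}

We write $\|\cdot\|_q$ for the norm of $L^q(\RR^n)$, $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2$, $S_t=e^{\i t\Delta}$ and $\lambda_-=\max(-\lambda,0)$. The integral of a function $\Theta$ with respect to a measure $\mu$ is denoted by $\mu(\Theta)$. Let
\[
r=2\sigma+2,\qquad \frac2p=n\Big(\frac12-\frac1r\Big),\qquad\theta=1-\frac{n\sigma}2>0.
\]
For an interval $I$ let $Y_I=L^\infty(I;L^2)\cap L^{q_*}(I\times\RR^n)$, and let $Y=Y_{[0,1]}$. Since $r<q_*$, we have $Y_I\subset L^p(I;L^r)$, and H\"older's inequality gives
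\begin{equation}\label{Holder}
\big\||u|^{2\sigma}w\big\|_{L^{p'}(I;L^{r'})}\le C|I|^\theta\|u\|_{Y_I}^{2\sigma}\|w\|_{Y_I}.
\end{equation}
The first part of the next proposition is \cite[Theorem 2.3.3]{Caz}. The second is proved in \cite{BM,Hor} for the Brownian term and in \cite[Section 2]{BLZ} for the Poisson term.

\begin{proposition}\label{Stri}
Let $I=[t_0,t_1]$ with $|I|\le1$.
\begin{enumerate}
\item[(1)] We have $\|S_\cdot v\|_{Y_I}\le C\|v\|_2$ and
\[
\Big\|\int_{t_0}^\cdot S_{\cdot-s}f(s)\,\d s\Big\|_{Y_I}\le C\min\big(\|f\|_{L^1(I;L^2)},\|f\|_{L^{p'}(I;L^{r'})}\big).
\]
\item[(2)] If $\xi_k$ and $\xi$ are predictable, $\|\xi_k(s)\|_2\le a(s)$ and $\|\xi(s,z)\|_2\le|z|a(s)$, then for $\ell\ge2$
\[
\EE\Big\|\sum_k\int_{t_0}^\cdot S_{\cdot-s}\xi_k\,\d W_k+\int_{t_0}^\cdot\int_BS_{\cdot-s}\xi\,\tilde N(\d s,\d z)\Big\|_{Y_I}^\ell\le C_\ell\,\EE\int_Ia(s)^\ell\,\d s.
\]
\end{enumerate}
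\end{proposition}

We need three more facts about the free group. The first is the local smoothing estimate \cite{CS}
\begin{equation}\label{smooth}
\big\|1_{|x|\le R}\,1_{|\nabla|>\kappa}S_tv\big\|_{L^2([0,1]\times\RR^n)}\le C_R\,\kappa^{-1/2}\|v\|_2.
\end{equation}
The second is the weighted Strichartz estimate of \cite{KTV,KVZ}. For $n\ge2$ and radial $v$ it states that $\||x|^{(n-1)/2}S_tv\|_{L^4_tL^\infty_x}\le C\|v\|_2$. By H\"older's inequality it implies
\begin{equation}\label{weighted}
\big\||x|^{2(n-1)/5}S_tv\big\|_{L^5_tL^{10}_x}\le C\|v\|_2.
\end{equation}
The third is the profile decomposition, see \cite{BV} and \cite[Section 4]{KV}. Let $\HH$ be the group of unitary operators
\[
(\gamma v)(x)=e^{\i\vartheta}e^{\i\xi\cdot x}v(x-x_0),\qquad\vartheta\in\RR/2\pi\mathbb Z,\quad\xi,x_0\in\RR^n,
\]
and let $\mathcal D_\ell v=\ell^{-n/2}v(\cdot/\ell)$.

\begin{proposition}\label{profile}
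Every bounded sequence in $L^2(\RR^n)$ has a subsequence $(v_k)$ with the following property. For every $\varepsilon>0$ there is a finite decomposition
\[
v_k=\sum_j\gamma_k^jS_{t_k^j}\mathcal D_{\ell_k^j}\phi^j+w_k,\qquad\gamma_k^j\in\HH,\quad t_k^j\in\RR,\quad\ell_k^j>0,
\]
in which $\phi^j$ is the weak limit of $(\gamma_k^jS_{t_k^j}\mathcal D_{\ell_k^j})^{-1}v_k$, $\limsup_k\|w_k\|_2\le\sup_k\|v_k\|_2$ and $\limsup_k\|S_tw_k\|_{L^{q_*}(\RR^{1+n})}\le\varepsilon$.
\end{proposition}

\section{A truncated equation and properties of solutions}

For $M>0$ let $\BM=\{v\in L^2(\RR^n):\|v\|_2^2\le M\}$. We equip $\BM$ with the \emph{weak} topology, so that it is compact and metrizable. For $1\le K<\infty$ let $u^K(\cdot;v)$ be the solution, with initial value $v$, of equation \eqref{Ito} with $F$ replaced by
\[
F_K(y)=-\i\lambda\min(|y|,K)^{2\sigma}y.
\]
All coefficients of this equation are Lipschitz on $L^2$. Hence $u^K$ exists globally and is unique \cite{PZ}. The It\^o formula for $\|S_{-t}u^K(t)\|_2^2$ and Remark \ref{rule} show that its mass is conserved.

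For pure jump noise, existence and uniqueness in the next proposition are due to \cite{BLZ}. We include a short proof because we allow a Gaussian part and need uniformity in the initial value.

\begin{proposition}\label{WP}
For every $v\in L^2(\RR^n)$, equation \eqref{Ito} has a unique adapted mild solution $u=u(\cdot;v)$ whose paths are c\`adl\`ag in $L^2$ and belong to $Y_{[0,T]}$ for all $T$. Its mass is conserved. For all $M,\ell,\varepsilon>0$,
\begin{equation}\label{moments}
\sup_{v\in\BM}\EE\|u\|_Y^\ell<\infty,\qquad\lim_{K\to\infty}\sup_{v\in\BM}\PP\big(\|u^K-u\|_Y>\varepsilon\big)=0.
\end{equation}
\end{proposition}

\begin{proof}
We argue on $[0,1]$; other bounded intervals are treated in the same way. Write $u^K(t)=\zeta(t)+\int_0^tS_{t-s}F_K(u^K)\d s$. By Proposition \ref{Stri} and conservation of mass, all moments of $\kappa=1+\|\zeta\|_Y$ are bounded uniformly in $K$ and $v\in\BM$. On $I=[t_0,t_1]$ we have
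\[
u^K(t)=\zeta(t)+S_{t-t_0}\big(u^K(t_0)-\zeta(t_0)\big)+\int_{t_0}^tS_{t-s}F_K(u^K)\,\d s.
\]
So $x_I=\|u^K\|_{L^{q_*}(I\times\RR^n)}$ satisfies $x_I\le C_M\kappa+C_M|I|^\theta(1+x_I)^{2\sigma+1}$. By continuity in $t_1$, $x_I\le2C_M\kappa$ whenever $|I|^\theta\le c_M\kappa^{-2\sigma}$. Summing over such intervals gives
\begin{equation}\label{uK}
\|u^K\|_Y\le C_M\kappa^{1+2\sigma/\theta}.
\end{equation}

Now let $u$ and $\tilde u$ be solutions with initial values $v,\tilde v$ and truncation levels $K\le\tilde K\le\infty$, where $F_\infty=F$. For $\Lambda>0$ put
\[
\tau=1\wedge\inf\{t:\|u\|_{Y_{[0,t]}}+\|\tilde u\|_{Y_{[0,t]}}>\Lambda\},\qquad e(t)=\EE\|u-\tilde u\|^2_{Y_{[0,t\wedge\tau]}}.
\]
The function $e$ is finite, because jumps preserve the mass. Fix $\sigma'\in(\sigma,\frac2n)$ and put $c=2(\sigma'-\sigma)$. Then $|F_K(y)-F_{\tilde K}(y)|\le CK^{-c}|y|^{2\sigma'+1}$. Proposition \ref{Stri} and \eqref{Holder}, used for both $\sigma$ and $\sigma'$, give
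\[
e(t+\delta)\le Ce(t)+C_\Lambda(\delta^{2\theta}+\delta)e(t+\delta)+C_\Lambda K^{-2c}.
\]
Taking $\delta$ small and iterating, we obtain
\begin{equation}\label{stab}
\EE\|u-\tilde u\|_{Y_{[0,\tau]}}^2\le C_\Lambda\big(\|v-\tilde v\|_2^2+K^{-2c}\big).
\end{equation}
This proves uniqueness. Together with \eqref{uK}, it shows that $(u^K)$ is Cauchy in probability in $Y$, uniformly on $\BM$. By the same estimates the limit solves \eqref{Ito}, and it has the stated properties.
\end{proof}

By uniqueness and \eqref{stab}, the solutions form a Markov family. We write $P_t\Theta(v)=\EE\,\Theta(u(t;v))$.

\begin{lemma}\label{Feller}
If $\Theta$ is weakly continuous on $\BM$, then so is $P_1\Theta$.
\end{lemma}

\begin{proof}
Let $v_k\rightharpoonup v$ in $\BM$. By \eqref{moments}, it suffices to show that for fixed $K$ the difference $w_k=u^K(\cdot;v_k)-u^K(\cdot;v)$ satisfies $\EE|\langle w_k(1),\phi\rangle|^2\to0$ for all $\phi\in L^2$. Put
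\[
a(t)=\sup_{R}\limsup_{k\to\infty}\EE\int_0^t\big\|1_{|x|\le R}\,w_k(s)\big\|_2^2\,\d s,\qquad t\in[0,1].
\]
Let $\mathcal A$ be a compact operator on $L^2$ of norm at most one. Then $\mathcal AS_t(v_k-v)\to0$. Moreover, $\|\mathcal AS_s1_{|x|>R}\|\to0$ as $R\to\infty$, uniformly in $s\in[0,1]$. Since the coefficients are pointwise Lipschitz, the Duhamel formula and the It\^o isometry give
\begin{equation}\label{compactop}
\limsup_{k\to\infty}\EE\|\mathcal Aw_k(t)\|_2^2\le C_Ka(t).
\end{equation}
On the other hand, \eqref{smooth}, Minkowski's inequality and the It\^o isometry give
\[
\EE\int_0^1\big\|1_{|x|\le R}1_{|\nabla|>\kappa}w_k(s)\big\|_2^2\,\d s\le C_{K,M,R}\,\kappa^{-1}.
\]
Apply \eqref{compactop} to $\mathcal A=1_{|x|\le R}1_{|\nabla|\le\kappa}$, integrate in time, and let first $\kappa$ and then $R$ tend to infinity. We find $a(t)\le2C_K\int_0^ta(s)\d s$. Hence $a=0$, and \eqref{compactop} concludes the proof.
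\end{proof}

We now turn to solutions of finite energy. To a function $v$ we associate $\rho=|v|^2$ and $J=\Im(\bar v\nabla v)$. Put
\[
H(v)=\|\nabla v\|_2^2+\frac\lambda{\sigma+1}\|v\|_r^r,\qquad A(v)=\int\rho\,Q(g'(\rho))\,|\nabla\rho|^2\,\d x,
\]
\[
\Pi(\rho)=\frac{\lambda\sigma}{\sigma+1}\rho^{\sigma+1},\qquad\Gamma(\rho)=\int_0^\rho sg'(s)\,\d s.
\]
Assumption \ref{assu} gives $|\Gamma(\rho)|\le C\rho$ and
\begin{equation}\label{Abound}
A(v)\le C\int\min(1,\rho^2)|\nabla v|^2\,\d x,\qquad A(v)\le C\|\nabla\rho\|_2^2.
\end{equation}
Since $n\sigma<2$, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\tfrac12\|\nabla v\|_2^2-C_M\le H(v)\le2\|\nabla v\|_2^2+C_M,\qquad v\in\BM\cap H^1.
\end{equation}
Finally, for $R>0$ let $b_R(s)=\int_0^se^{-y^2/R^2}\d y$, and define
\begin{align*}
\mathcal M_R(v)&=\sum_{l=1}^n\iint b_R(x_l-y_l)J_l(x)\rho(y)\,\d x\,\d y,\\
\cK_R(v)&=\sum_{l=1}^n\iint b_R'(x_l-y_l)\big|\partial_lv(x)v(y)-v(x)\partial_lv(y)\big|^2\,\d x\,\d y.
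\end{align*}

\begin{lemma}\label{H1}
Let $v\in H^1(\RR^n)$. Then $u=u(\cdot;v)$ is c\`adl\`ag in $H^1$, $\EE\sup_{t\le T}\|\nabla u(t)\|_2^4<\infty$ for all $T$, and the following hold.
\begin{enumerate}
\item[(1)] The process $H(u(t))-\int_0^tA(u(s))\,\d s$ is a martingale.
\item[(2)] If $a$ is a real function with $\nabla a\in C_b^\infty$, then
\[
\d\!\int\nabla a\cdot J=\int\Big[2\nabla^2a(\nabla u,\nabla\bar u)-\tfrac12\rho\,\Delta^2a+\Pi(\rho)\Delta a\Big]\d x\,\d t+\Big(\int\Gamma(\rho)\Delta a\,\d x\Big)\cdot\d L.
\]
In particular, the momentum $\int J\,\d x$ is conserved.
\item[(3)] There is a bounded predictable process $\eta_R$ such that
\begin{multline*}
\d\mathcal M_R(u)=\cK_R(u)\,\d t+\eta_R\cdot\d L\\
+\sum_l\iint b_R'(x_l-y_l)\big[\partial_l\rho(x)\partial_l\rho(y)+\Pi(\rho(x))\rho(y)\big]\d x\,\d y\,\d t.
\end{multline*}
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{stab} to $u$ and its translate $u(\cdot,\cdot+h)$. The stopping time $\tau$ does not depend on $h$. Dividing by $|h|^2$ and using Fatou's lemma, we get $\nabla u\in Y_{[0,T]}$ a.s. Hence $\nabla F(u)\in L^{p'}(0,T;L^{r'})$, and the Duhamel formula shows that $u$ is c\`adl\`ag in $H^1$. Interpolation and the Sobolev embedding give $u\in L^{2+8/n}([0,T]\times\RR^n)$, so that $F(u)\in L^2([0,T]\times\RR^n)$.

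The three functionals in the lemma are of class $C^2$ on $H^1$. We apply the It\^o formula to them along the $H^1$-valued semimartingale $w=e^{\delta\Delta}u$ and let $\delta\to0$. The $H^1$ norms of $D(u)$, $G_k(u)$ and $|z|^{-1}G(z,u)$ are at most $C\|u\|_{H^1}$. By dominated convergence, the corresponding terms tend to those in Remark \ref{rule}. The map $\Phi(z,\cdot)$ fixes $\rho$ and replaces $J$ by $J-\nabla(z\cdot\Gamma(\rho))$. So the functionals in (2) and (3) are affine in $z$, which gives the stated stochastic integrals, with $|\eta_R|\le C\|v\|_2^4$. For the energy we have
\[
H(\Phi(z,u))=H(u)-2\int\nabla(z\cdot g(\rho))\cdot J\,\d x+\int\rho\,|\nabla(z\cdot g(\rho))|^2\,\d x.
\]
This gives the drift $A(u)$ and a local martingale whose predictable bracket has density at most $C\|\nabla u\|_2^4$.

It remains to consider the drift $\i\Delta w+F_\delta$, where $F_\delta=e^{\delta\Delta}F(u)$. Its contribution to $\d H(w)$ is
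\[
2\Re\langle\nabla w,\nabla(F_\delta-F(w))\rangle+2\Re\langle\i F(w),F_\delta\rangle.
\]
This tends to zero in $L^1(0,T)$, because $F_\delta$ and $F(w)$ both converge to $F(u)$ in $L^{p'}_tW^{1,r'}_x\cap L^2_{t,x}$. In (2) and (3) we may replace $F_\delta$ by $F(w)$, since the derivatives of these functionals at $w$ are bounded in $L^2$. Along the vector field $\i\Delta w+F(w)$ we have the classical laws
\[
\dot\rho=-2\operatorname{div}J,\qquad\dot J_l=-2\sum_k\partial_k\Re(\partial_lw\,\partial_k\bar w)+\tfrac12\partial_l\Delta\rho-\partial_l\Pi(\rho).
\]
Integration by parts gives the drifts in (2) and (3), and these are continuous on $H^1$.

Finally, \eqref{Abound}, \eqref{GN}, Doob's inequality and Gronwall's lemma, applied after localization, bound $\EE\sup_{t\le T}H(u(t))^2$. This gives the moment bound and shows that the local martingale in (1) is a martingale.
\end{proof}

\section{Stationary measures modulo symmetries}

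Fix $M>0$ and $\phi\in L^2$ with $\|\phi\|_2=1$. The space $X=\BM\setminus\{0\}$, with the weak topology, is locally compact and second countable. By conservation of mass, $P_t$ is a Markov kernel on $X$. The group $\HH$ is unimodular, with Haar measure $\d\gamma=(2\pi)^{-n-1}\d\vartheta\,\d\xi\,\d x_0$. For a Borel function $\alpha$ on $X$ which is non-negative or belongs to $C_c(X)$, put
\[
\alpha^\#(v)=\int_\HH\alpha(\gamma v)\,\d\gamma,\qquad\alpha^\#(0)=0.
\]
Plancherel's theorem gives
\begin{equation}\label{Moyal}
\int_\HH|\langle\gamma v,w\rangle|^2\,\d\gamma=\|v\|_2^2\|w\|_2^2,\qquad v,w\in L^2.
\end{equation}
By compactness of its support, every $\Theta\in C_c(X)$ is dominated by a finite sum of functions $|\langle\cdot,w\rangle|^2$. Hence $\Theta^\#$ is bounded on $\BM$.

The map $\gamma\mapsto S_t\gamma S_{-t}$ is a measure preserving automorphism of $\HH$, and the coefficients of \eqref{Ito} commute with $\HH$. By uniqueness, $u(t;\gamma v)=S_t\gamma S_{-t}u(t;v)$. Therefore $P_t$ maps $\HH$-invariant functions to $\HH$-invariant functions, and
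\begin{equation}\label{commute}
(P_t\alpha)^\#=P_t(\alpha^\#),\qquad\alpha\geq0.
\end{equation}

\begin{definition}
A finite Borel measure $\pi$ on $X$ is \emph{stationary modulo $\HH$} if $\pi(P_1\Xi)=\pi(\Xi)$ for every bounded $\HH$-invariant Borel function $\Xi$. A sequence $(\varpi_k)$ of probability measures on $\BM$ is \emph{almost invariant} if $\varpi_k(P_1\Theta^\#-\Theta^\#)\to0$ for every $\Theta\in C_c(X)$.
\end{definition}

For $2<q<q_*$ put
\[
I_q(v)=\EE\int_0^1\|u(t;v)\|_q^q\,\d t.
\]
By \eqref{moments}, this function is bounded on $\BM$. We first show that it is controlled by the weak topology.

\begin{lemma}\label{vanish}
For every $\varepsilon>0$ there is a non-negative $\Theta\in C_c(X)$ such that $I_q\le\varepsilon+\Theta^\#$ on $\BM$.
\end{lemma}

\begin{proof}
Choose non-negative $\Theta_k\in C_c(X)$ which increase to $\infty$ pointwise. If the lemma is false, there are $v_k\in\BM$ with $I_q(v_k)>\varepsilon+\Theta_k^\#(v_k)$. We claim that
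\begin{equation}\label{van}
\gamma_kv_k\rightharpoonup0\quad\text{for every sequence }(\gamma_k)\subset\HH.
\end{equation}
Indeed, if a subsequence converged weakly to some $v\ne0$, Fatou's lemma would give $\Theta_j^\#(v)\le\sup I_q$ for all $j$. But $\Theta_j^\#(v)\to\infty$.

Next we show that $S_tv_k\to0$ in $L^a([0,1]\times\RR^n)$ for all $a\in(2,q_*)$, along a subsequence. We use Proposition \ref{profile}. The remainder is small in this space by interpolation. If $(\ell_k^j,t_k^j)$ has a limit point in $(0,\infty)\times\RR$, then $\phi^j=0$ by \eqref{van}. Otherwise the profile tends to zero in $L^a([0,1]\times\RR^n)$. To see this we may assume, by density and Proposition \ref{Stri}, that $\phi^j$ is a Schwartz function. Then
\[
\int_0^1\|S_t\gamma S_{t'}\mathcal D_\ell\phi^j\|_a^a\,\d t\le C\int_0^1\Big(\ell+\frac{|t+t'|}\ell\Big)^{-n(a-2)/2}\d t.
\]
Since $0<n(a-2)/2<2$, the right-hand side tends to zero when $(\ell,t')$ leaves every compact subset of $(0,\infty)\times\RR$.

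If $a$ is close to $2$, the functions $F_K$, $D$, $G_k$ and $|z|^{-1}G(z,\cdot)$ are bounded by $C_K|y|^{a/2}$. So their values at $S_tv_k$ tend to zero in $L^2([0,1]\times\RR^n)$. Gronwall's lemma gives $\EE\sup_{t\le1}\|u^K(t;v_k)-S_tv_k\|_2^2\to0$ for each $K$. By \eqref{moments} and interpolation, $u(\cdot;v_k)-S_\cdot v_k\to0$ in $L^q(\Omega\times[0,1]\times\RR^n)$. Thus $I_q(v_k)\to0$, a contradiction.
\end{proof}

\begin{proposition}\label{KB}
Every almost invariant sequence has a subsequence $(\varpi_k)$ for which there is a measure $\pi$, stationary modulo $\HH$, with the following properties.
\begin{enumerate}
\item[(1)] $\pi(\alpha^\#)\le M\liminf_k\varpi_k(\alpha^\#)$ for every lower semicontinuous $\alpha:X\to[0,\infty]$.
\item[(2)] If $\pi=0$, then $\varpi_k(I_q)\to0$ for all $q\in(2,q_*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The formula $\mu_k(\alpha)=\varpi_k(\alpha^\#)$ defines $\HH$-invariant Radon measures on $X$, which are uniformly bounded on compact sets. A subsequence converges vaguely to an $\HH$-invariant Radon measure $\mu$, and
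\begin{equation}\label{lsc}
\mu(\alpha)\le\liminf_k\varpi_k(\alpha^\#)\quad\text{for lower semicontinuous }\alpha\ge0.
\end{equation}
Put $\pi(\d v)=|\langle v,\phi\rangle|^2\mu(\d v)$. By \eqref{Moyal} and \eqref{lsc}, $\pi(X)\le M$. Invariance of $\mu$, unimodularity and Tonelli's theorem give $\mu(\alpha\beta^\#)=\mu(\alpha^\#\beta)$ for all Borel $\alpha,\beta\ge0$. The function $\beta(v)=|\langle v,\phi\rangle|^2\|v\|_2^{-2}$ satisfies $\beta^\#=1$ on $X$. Hence
\begin{equation}\label{transport}
\mu(\alpha)=\int_X\alpha^\#(v)\,\|v\|_2^{-2}\,\pi(\d v).
\end{equation}
Now (1) follows from \eqref{lsc}. If $\pi=0$, then $\mu=0$ by \eqref{transport}, and (2) follows from Lemma \ref{vanish}.

It remains to prove stationarity. Let $0\le\Theta\in C_c(X)$. By Lemma \ref{Feller}, $P_1\Theta$ is continuous. Using \eqref{lsc}, \eqref{commute} and almost invariance, we obtain
\[
\mu(P_1\Theta)\le\liminf_k\varpi_k(P_1\Theta^\#)=\mu(\Theta).
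\]
Thus $\mu P_1\le\mu$ as Borel measures. Let $\Xi$ be $\HH$-invariant with $0\le\Xi\le1$, and let $\alpha=\Xi\,|\langle\cdot,\phi\rangle|^2$. By \eqref{Moyal}, \eqref{commute} and conservation of mass, $(P_1\alpha)^\#(v)=\|v\|_2^2P_1\Xi(v)$. So \eqref{transport} gives
\[
\pi(P_1\Xi)=\mu(P_1\alpha)\le\mu(\alpha)=\pi(\Xi).
\]
The same inequality holds for $1-\Xi$. Since $\pi$ is finite, both are equalities.
\end{proof}

The kinetic energy in the rest frame is measured by the $\HH$-invariant function
\[
\cK(v)=\iint|\xi-\xi'|^2|\hat v(\xi)|^2|\hat v(\xi')|^2\,\d\xi\,\d\xi'=\big\|(\nabla_x-\nabla_y)\big(v(x)v(y)\big)\big\|^2_{L^2(\RR^{2n})},
\]
where $\hat v$ is the unitary Fourier transform. On $X$ it takes values in $(0,\infty]$. It is finite exactly when $v\in H^1$, and then $\cK(v)=2\|v\|_2^2\|\nabla v\|_2^2-2|\int J|^2$.

\begin{proposition}\label{rigid}
Let $\pi$ be stationary modulo $\HH$ and suppose that
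\begin{equation}\label{virial}
\pi(\cK)\le C\lambda_-\quad\text{for some }C<\infty.
\end{equation}
If $\lambda\ge0$ or \eqref{ND} holds, then $\pi=0$.
\end{proposition}

\begin{proof}
For $\lambda\ge0$ this follows from $\cK>0$. So assume \eqref{ND}. The function
\[
\chi(a)=\int_0^as^2Q(g'(s^2))^{1/2}\,\d s
\]
is $C^1$, Lipschitz, and strictly positive for $a>0$. For $v\in H^1$ we have $\chi(|v|)\in H^1$ and $A(v)=4\|\nabla\chi(|v|)\|_2^2$. Therefore $A(v)>0$ for every non-zero $v\in H^1$.

By conservation of mass, the restriction of $\pi$ to $\{\|v\|_2\ge\delta\}$ is again stationary modulo $\HH$. So we may assume that $\pi$ is carried by such a set. For $v\in X\cap H^1$ put
\[
\mathcal E(v)=H(v)-\frac{|\int J|^2}{\|v\|_2^2}=\frac{\cK(v)}{2\|v\|_2^2}+\frac\lambda{\sigma+1}\|v\|_r^r,
\]
and put $\mathcal E=\infty$ elsewhere. This function is $\HH$-invariant. Applying \eqref{GN} to the boost of $v$ with zero momentum, we see that $\mathcal E$ is bounded below and that $\pi(\mathcal E)<\infty$. Stationarity and monotone convergence give $\pi(P_1\mathcal E)=\pi(\mathcal E)$. But by Lemma \ref{H1},
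\[
P_1\mathcal E(v)=\mathcal E(v)+\EE\int_0^1A(u(t;v))\,\d t>\mathcal E(v)
\]
for all $v\in X\cap H^1$, that is, for $\pi$-almost all $v$. Hence $\pi=0$.
\end{proof}

\section{Regularity of stationary measures on the line}

A measure given by Proposition \ref{KB} is a priori carried only by $L^2$, where neither the energy nor the Morawetz action is defined. In this section we show that, on the line, stationarity alone gains a full derivative.

\begin{proposition}\label{reg}
Let $n=1$ and $\frac12\le\sigma<2$. Then every measure $\pi$ which is stationary modulo $\HH$ satisfies \eqref{virial}.
\end{proposition}

\begin{proof}
Let $\bar\pi=\int_0^1\pi P_t\,\d t$. We write $[\Theta]=\bar\pi(\Theta)$ and $\mathbb L^a=L^a(X\times\RR,\bar\pi\otimes\d x)$. Since $q_*=6$, the bound \eqref{moments} shows that $\rho\in\mathbb L^a$ for $1\le a\le3$. For $h\ge0$ we use the notation
\[
f_\pm(x)=f(x\pm h/2),\qquad\delta_hf=f_+-f_-,\qquad c_h=v_+\overline{v_-},\qquad Z_h(x,y)=c_h(x)\overline{c_h(y)}.
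\]
We also write $V=\lambda\rho^\sigma$, and $g$ for $g(\rho)$. Note that $\|c_h\|_1\le M$.

\emph{Step 1. A finite difference Morawetz identity.} For $b=b_R$ and $\varepsilon>0$ define
\[
\Psi(v)=\int_0^\varepsilon\iint b(x-y)\Im Z_h\,\d x\,\d y\,\d h,\qquad\cN_h(v)=\iint b'(x-y)Z_h\,\d x\,\d y.
\]
These are real continuous quartic polynomials on $L^2$. They are $\HH$-invariant, because a boost multiplies $c_h$ by a constant of modulus one. Along a smooth free solution we have $\partial_tc_h=2\i\partial_x\partial_hc_h$. Integration by parts gives $\partial_t\iint bZ_h=-2\i\partial_h\cN_h$, and therefore
\[
\Psi'(v)(\i v_{xx})=2\big(\cN_0(v)-\cN_\varepsilon(v)\big).
\]
Multiplication of $v$ by $e^{-\i f}$, with $f$ real, multiplies $Z_h$ by $e^{-\i(\delta_hf(x)-\delta_hf(y))}$. Since $b$ is odd, it follows that
\[
\Psi'(v)F(v)=-2\int_0^\varepsilon\iint b(x-y)\,\delta_hV(x)\Re Z_h\,\d x\,\d y\,\d h.
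\]
The same observation and Remark \ref{rule} give the drift due to the noise. We apply the It\^o formula to $\Psi(e^{\delta\Delta}u)$ on $[0,1]$, take expectations and let $\delta\to0$. The nonlinear term converges because $\Psi'$ is a continuous cubic map from $L^2\cap L^r$ to $L^r$, with $\|\Psi'(v)\|_r\le C\|v\|_2^2\|v\|_r$. Then we integrate with respect to $\pi$ and use $\pi(P_1\Psi)=\pi(\Psi)$. The result is
\begin{equation}\label{FD}
2[\cN_0-\cN_\varepsilon]=\int_0^\varepsilon\big(E_1(h)+E_2(h)\big)\,\d h,
\end{equation}
where
\begin{align*}
E_1(h)&=2\Big[\iint b(x-y)\,\delta_hV(x)\Re Z_h\,\d x\,\d y\Big],\\
E_2(h)&=\Big[\iint b(x-y)\Im\big(\psi(\delta_hg(x)-\delta_hg(y))Z_h\big)\,\d x\,\d y\Big].
\end{align*}
For $s\ge s'\ge0$ we have
\[
(s^\sigma-s'^\sigma)\sqrt{ss'}\le2s^\sigma(s-s'),\qquad|g(s)-g(s')|\le C\log\frac{1+s}{1+s'}\le\frac{C(s-s')}{\sqrt{(1+s)(1+s')}}.
\]
Introduce the bounded function $\beta(h)=\|\delta_h\rho\|_{\mathbb L^2}^2$. Since $|c_h|=\sqrt{\rho_+\rho_-}$, we get
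\begin{equation}\label{errors}
|E_1(h)|\le CR\,\big\||\delta_h\rho|(\rho_+^\sigma+\rho_-^\sigma)\big\|_{\mathbb L^1},\qquad|E_2(h)|\le CR\,\beta(h).
\end{equation}

\emph{Step 2. We prove that $\rho\in\mathbb L^{2\sigma}$ and $\partial_x\rho\in\mathbb L^2$.} Divide \eqref{FD} by $\|b_R\|_\infty=R\sqrt\pi/2$ and let $R\to0$. The kernel $b_R'/\|b_R\|_\infty$ is twice an approximate identity, and $2\|\rho\|_2^2-2\|c_\varepsilon\|_2^2=\|\delta_\varepsilon\rho\|_2^2$. We obtain
\begin{equation}\label{beta}
\beta(\varepsilon)\le C\int_0^\varepsilon\Big(\big\||\delta_h\rho|(\rho_+^\sigma+\rho_-^\sigma)\big\|_{\mathbb L^1}+\beta(h)\Big)\d h.
\end{equation}
Suppose that the first term of the integrand is at most $C\beta(h)^\kappa$ for some $\kappa\in(0,1)$. Then the same is true of the second. Taking the supremum over smaller values of $\varepsilon$, we conclude that
\begin{equation}\label{beta2}
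\beta(\varepsilon)\le C\varepsilon^{1/(1-\kappa)}.
\end{equation}
If $\rho\in\mathbb L^{2\sigma}$, the Cauchy--Schwarz inequality allows $\kappa=\frac12$. Then $\beta(\varepsilon)\le C\varepsilon^2$, so that $\partial_x\rho\in\mathbb L^2$. This settles the case $\frac12\le\sigma\le\frac32$.

Let $\frac32<\sigma<2$, and suppose that $\rho\in\mathbb L^a$ for some $a\in[3,2\sigma)$. We use H\"older's inequality with $\rho^\sigma\in\mathbb L^{a/\sigma}$ and interpolate $\delta_h\rho$ between $\mathbb L^2$ and $\mathbb L^a$. This allows $\kappa=(a-\sigma-1)/(a-2)$, so \eqref{beta2} holds with the exponent $(a-2)/(\sigma-1)\in(1,2)$. Consequently,
\[
\big[\|\rho\|_{\dot H^s}^2\big]=C_s\int_0^\infty\beta(h)h^{-1-2s}\,\d h<\infty\quad\text{for }1<2s<\frac{a-2}{\sigma-1}.
\]
For $s>\frac12$, splitting $\|\hat\rho\|_1$ into low and high frequencies gives
\begin{equation}\label{GNrho}
\|\rho\|_\infty^{1+2s}\le C_M\|\rho\|_{\dot H^s}^2.
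\end{equation}
Since $\|\rho\|_1\le M$, it follows that $\rho\in\mathbb L^{2+2s}$. Thus $a-2$ can be multiplied by any factor smaller than $1/(\sigma-1)$, and $1/(\sigma-1)>1$. Starting from $a=3$, we reach $\rho\in\mathbb L^{2\sigma}$ in finitely many steps.

\emph{Step 3. The virial bound.} Now fix $R$ and let $\varepsilon\to0$. By \eqref{errors} and Step 2, $E_2(h)=O(h^2)$. To treat $E_1$, write
\[
\delta_hV\,c_h=\delta_h\rho\;\Sigma(v_+,v_-),\qquad\Sigma(y,y')=\lambda\frac{|y|^{2\sigma}-|y'|^{2\sigma}}{|y|^2-|y'|^2}\,y\overline{y'}.
\]
The function $\Sigma$ extends continuously to $\CC^2$. It is homogeneous of degree $2\sigma$, and $\Sigma(y,y)=\lambda\sigma|y|^{2\sigma}$. By Step 2, $v_\pm\to v$ in $\mathbb L^{4\sigma}$ and $h^{-1}\delta_h\rho\to\partial_x\rho$ in $\mathbb L^2$. Hence
\[
h^{-1}\delta_hV\,c_h\to\lambda\sigma\rho^\sigma\partial_x\rho=\partial_x\Pi(\rho)\quad\text{in }\mathbb L^1.
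\]
Moreover, $c_h\to\rho$ in $L^1(\RR)$ for each $v$. So \eqref{FD} and an integration by parts give
\begin{equation}\label{limit}
\lim_{\varepsilon\to0}\frac{2[\cN_0-\cN_\varepsilon]}{\varepsilon^2}=-\Big[\iint b_R'(x-y)\Pi(\rho(x))\rho(y)\,\d x\,\d y\Big]\le\lambda_-M\|\rho\|_{\mathbb L^{\sigma+1}}^{\sigma+1}.
\end{equation}
The last bound does not depend on $R$. Expanding the square, we find
\begin{multline*}
2(\cN_0-\cN_h)=\iint b_R'(x-y)\big|v_+(x)v_-(y)-v_-(x)v_+(y)\big|^2\,\d x\,\d y\\
+\iint b_R'(x-y)\,\delta_h\rho(x)\,\delta_h\rho(y)\,\d x\,\d y.
\end{multline*}
The second integral is non-negative, because a Gaussian is positive definite. The first contains a difference of $v(x)v(y)$ in the direction $(1,-1)$. By Fatou's lemma and weak lower semicontinuity, \eqref{limit} bounds the $\bar\pi$-integral of
\[
\iint b_R'(x-y)\big|(\partial_x-\partial_y)\big(v(x)v(y)\big)\big|^2\,\d x\,\d y,
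\]
where the derivative is taken in the sense of distributions. Letting $R\to\infty$, we obtain $\bar\pi(\cK)\le C\lambda_-$.

Finally, we pass from $\bar\pi$ to $\pi$. If $\lambda\ge0$, then $\bar\pi=0$ and hence $\pi=0$. Otherwise choose $t\in[0,1]$ with $\pi(P_t\cK)<\infty$. Applying Lemma \ref{H1}, \eqref{Abound}, \eqref{GN} and Gronwall's lemma to the boost with zero momentum, we get $P_{1-t}\cK\le C_M(1+\cK)$. Thus $\pi(\cK)=\pi(P_1\cK)<\infty$.
\end{proof}

\section{Decay of solutions to the stochastic NLS in Marcus form}

For data of finite energy we shall derive \eqref{virial} from the virial identity of the solution itself. This requires the energy to grow more slowly than $t^2$, whereas Gronwall's lemma gives only an exponential bound.

\begin{proposition}\label{growth}
Let $u_0\in H^1(\RR^n)$, and assume that $n=1$ or that $u_0$ is radial. Then $\|\nabla u(t)\|_2^2=O(t^{7/4})$ as $t\to\infty$, $\PP$-a.s.
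\end{proposition}

\begin{proof}
Constants may depend on $u_0$. By the Borel--Cantelli lemma along dyadic $T$, it suffices to prove that, for large $T$,
\begin{equation}\label{BC}
\PP\Big(\sup_{t<T}\|\nabla u(t)\|_2^2>T^{7/4}\Big)\le CT^{-1/24}.
\end{equation}

\emph{Case $n=1$.} Take expectations in Lemma \ref{H1}(3), discard $\cK_R\ge0$, divide by $\|b_R\|_\infty$ and let $R\to0$. This gives
\[
\EE\int_0^T\|\partial_x\rho\|_2^2\,\d t\le C+C\,\EE\|\partial_xu(T)\|_2+C\,\EE\int_0^T\int\rho^{\sigma+2}\,\d x\,\d t.
\]
The left-hand side is finite by Lemma \ref{H1}. By \eqref{GNrho} with $s=1$, we have $\int\rho^{\sigma+2}\le C\|\partial_x\rho\|_2^{2(\sigma+1)/3}$. The exponent is smaller than $2$, so the last term can be absorbed at the cost of $CT$. Now Lemma \ref{H1}(1), \eqref{Abound} and \eqref{GN} yield
\[
\EE\|\partial_xu(T)\|_2^2\le C\big(1+T+\EE\|\partial_xu(T)\|_2\big).
\]
Hence $\EE H(u(T))\le C(1+T)$. Since $H(u)+C_M$ is a non-negative submartingale, Doob's inequality gives \eqref{BC}.

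\emph{Case $n\ge2$.} The solution is radial by uniqueness. Put $U(t)=\||x|^{2(n-1)/5}u(t)\|_{10}$. Estimate \eqref{weighted} extends to all terms of the Duhamel formula. For $D(u)$ we use Minkowski's inequality. For $F(u)$ we use the dual Strichartz estimate and the Christ--Kiselev lemma \cite{CK}, which applies since $p'<5$. For the stochastic convolutions we use Burkholder's inequality in the martingale type 2 space $L^5_tL^{10}_x$, exactly as in the proof of the stochastic Strichartz estimate in \cite{BLZ}. By \eqref{moments} and the Markov property, we obtain $\EE\int_0^TU^5\d t\le CT$.

For a radial function and $|x|\ge R$, integration along a ray gives
\[
|u(x)|^6\le CR^{-3(n-1)}\int|y|^{2(n-1)}|u|^5|\nabla u|\,\d y\le CR^{-3(n-1)}U^5\|\nabla u\|_2.
\]
Thus, for $R\ge1$, \eqref{Abound} implies
\begin{equation}\label{Asplit}
A(u)\le C\int_{|x|\le R}|\nabla u|^2\,\d x+CR^{-2}U^{10/3}\|\nabla u\|_2^{8/3}.
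\end{equation}
Let $\Lambda=T^{7/4}$ and $\tau=T\wedge\inf\{t:\|\nabla u(t)\|_2^2>\Lambda\}$. A jump multiplies $\|\nabla u\|_2$ by at most a constant, so $\|\nabla u(\tau)\|_2^2\le C\Lambda$. We apply Lemma \ref{H1}(2) with $a(x)=R(R^2+|x|^2)^{1/2}$. This function is convex, $|\nabla a|\le R$, $|\Delta a|+|\Delta^2a|\le C$, and $\nabla^2a\ge2^{-3/2}$ on $\{|x|\le R\}$. Using \eqref{moments} for the potential term, we get
\[
\EE\int_0^\tau\int_{|x|\le R}|\nabla u|^2\,\d x\,\d t\le C\big(R\Lambda^{1/2}+T\big).
\]
Together with \eqref{Asplit} and Lemma \ref{H1}(1), this gives
\[
\EE\|\nabla u(\tau)\|_2^2\le C\big(T+R\Lambda^{1/2}+R^{-2}T\Lambda^{4/3}\big).
\]
For $R=T^{5/6}$ the right-hand side is at most $CT^{41/24}$. Chebyshev's inequality gives \eqref{BC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $u_0\in H^1\cap\BM$ and $\varpi_T=\frac1T\int_0^T\delta_{u(t)}\d t$.

\emph{Step 1. Laws of large numbers.} Suppose that $\xi(s)$ is $\mathcal F_{s+1}$-measurable, $\EE(\xi(s)|\mathcal F_s)=0$ and $\sup_s\EE\xi(s)^2<\infty$. Then $\frac1T\int_0^T\xi(s)\d s\to0$ a.s. Indeed, the integrals $\int_k^{k+1}\xi$ with $k$ of fixed parity are martingale differences bounded in $L^2(\Omega)$, and $\frac1k\int_k^{k+1}|\xi|\to0$ a.s. We apply this to
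\[
\Theta^\#(u(s+1))-P_1\Theta^\#(u(s))\qquad\text{and}\qquad\int_s^{s+1}\|u(t)\|_q^q\,\d t-I_q(u(s)).
\]
Here $q\in(2,q_*)$ is rational or equal to $r$. The function $\Theta$ runs through a countable subset of $C_c(X)$, chosen so that every element of $C_c(X)$ is a uniform limit of its members with supports in a fixed compact set. We obtain an event of probability one on which $(\varpi_{T_k})$ is almost invariant for every sequence $T_k\to\infty$, and
\begin{equation}\label{LLN}
\frac1T\int_0^T\|u(t)\|_q^q\,\d t\le\varpi_T(I_q)+o(1)\quad\text{as }T\to\infty.
\end{equation}
Since the processes $\eta_R$ are bounded, we may also assume that $\int_0^T\eta_R\cdot\d L=o(T)$ on this event for all $R\in\mathbb N$. Fix a point of this event.

\emph{Step 2. The virial bound.} Let $T_k\to\infty$ with $\|\nabla u(T_k)\|_2/T_k\to0$. We integrate Lemma \ref{H1}(3) over $[0,T_k]$. The term containing $\partial_l\rho$ is non-negative, and $|\mathcal M_R(v)|\le C_MR\|\nabla v\|_2$. Using \eqref{LLN} with $q=r$ and the boundedness of $I_r$, we obtain
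\begin{equation}\label{previrial}
\limsup_{k\to\infty}\varpi_{T_k}(\cK_R)\le C_M\lambda_-\quad\text{for all }R\in\mathbb N.
\end{equation}
Let $\pi$ be given by Proposition \ref{KB}, applied to an arbitrary subsequence of $(\varpi_{T_k})$. To pass to the limit in \eqref{previrial}, put
\[
\Upsilon_v(y)=\int v\big(x+\tfrac y2\big)v\big(x-\tfrac y2\big)\overline{\phi(x)}\,\d x,\qquad\alpha_R(v)=2^{n+2}\sum_l\int b_R'(y_l)|\partial_l\Upsilon_v(y)|^2\,\d y.
\]
Here $R\in\mathbb N\cup\{\infty\}$, $b_\infty'=1$, and $\alpha_R(v)=\infty$ if $\Upsilon_v\notin H^1_{\rm loc}$. The map $v\mapsto v\otimes v$ is weakly continuous on $\BM$. Hence so is $v\mapsto\Upsilon_v\in L^2$, and $\alpha_R$ is lower semicontinuous.

An element of $\HH$ acts on $v(x+\frac y2)v(x-\frac y2)$ only in the variable $x$, with $\vartheta$ and $\xi$ doubled. So \eqref{Moyal} gives $\alpha_R^\#=\cK_R$ on $H^1$. After a Fourier transform in $y$, it also gives $\alpha_\infty^\#=\cK$ on all of $X$. Since $\alpha_R\uparrow\alpha_\infty$, Proposition \ref{KB}(1) and \eqref{previrial} imply
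\[
\pi(\cK)=\lim_{R\to\infty}\pi(\alpha_R^\#)\le MC_M\lambda_-.
\]
By Proposition \ref{rigid}, $\pi=0$. As the subsequence was arbitrary, Proposition \ref{KB}(2) gives $\varpi_{T_k}(I_q)\to0$. By \eqref{LLN}, \eqref{decay} holds along $(T_k)$ for rational $q$, and hence for all $q\in(2,q_*)$ by interpolation.

\emph{Step 3. Invariant measures.} Let $\varpi$ be an invariant probability measure on $H^1$. By conservation of mass, we may condition on $\BM$ and assume that $\varpi(\BM)=1$. Let $u_0$ have law $\varpi$ and be independent of $L$. The laws of $\|\nabla u(t)\|_2$ and $\|u(t)\|_q$ do not depend on $t$; this is not affected by the normalization $g(0)=0$. So $\|\nabla u(T)\|_2/T\to0$ in probability, and a.s. along a deterministic sequence $T_k$. By Step 2, applied conditionally on $u_0$, the averages $\frac1{T_k}\int_0^{T_k}\|u\|_q^q\,\d t$ tend to zero a.s. They are bounded in $L^2(\Omega)$ by \eqref{moments}, and their mean is $\int\|v\|_q^q\,\varpi(\d v)$. Hence $\varpi=\delta_0$.
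\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cases (b) and (c) follow from Theorem \ref{main2} and Proposition \ref{growth}.

In case (a), Propositions \ref{reg} and \ref{rigid} show that the only measure which is stationary modulo $\HH$ is zero. By Proposition \ref{KB}, $\varpi_k(I_q)\to0$ for every almost invariant sequence. Step 1 of the preceding proof, apart from the statement about $\eta_R$, uses only that $u_0\in L^2$. Thus \eqref{decay} follows from \eqref{LLN}.

Next let $v_k\in\BM$ and $T_k\to\infty$. By the Markov property, the measures $\varpi_k=\frac1{T_k}\int_0^{T_k}\delta_{v_k}P_t\,\d t$ form an almost invariant sequence, and
\[
\frac1{T_k}\,\EE\int_0^{T_k}\|u(t;v_k)\|_q^q\,\d t\le\varpi_k(I_q)+\frac{C_M}{T_k}\longrightarrow0.
\]
This is the uniform convergence. Integrating it with respect to an invariant probability measure $\varpi$ gives $\int_{\BM}\|v\|_q^q\,\varpi(\d v)=0$ for all $M$. Hence $\varpi=\delta_0$.

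Finally, suppose that $\lambda<0$ and that \eqref{ND} fails. Then $Q(g'(s))=0$ on some interval $[0,\delta]$. Since $g(0)=0$, also $Q(g(s))=0$ there. So $D(y)$, $G_k(y)$ and, for $\nu$-almost all $z$, $G(z,y)$ vanish when $|y|^2\le\delta$. Let $\varphi$ be the ground state, that is, the positive radial $H^1$ solution of $-\Delta\varphi+\varphi=|\lambda|\varphi^{2\sigma+1}$. It is bounded, see \cite[Chapter 8]{Caz}. For small $\omega>0$, the soliton
\[
u(t,x)=e^{\i\omega t}\omega^{1/(2\sigma)}\varphi(\sqrt\omega\,x)
\]
satisfies $|u|^2\le\delta$. It therefore solves \eqref{Ito}, and $|u(t)|$ does not depend on $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} F.Kh. Abdullaev, J.C. Bronski and G. Papanicolaou, Soliton perturbations and the random Kepler problem, \emph{Phys. D} 135 (2000), 369--386.

\bibitem{AG} F.Kh. Abdullaev and J. Garnier, Propagation of matter wave solitons in periodic and random nonlinear potentials, arXiv:cond-mat/0511264.

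\bibitem{BC} E. Bates and S. Chatterjee, The endpoint distribution of directed polymers, \emph{Ann. Probab.} 48 (2020), 817--871.

\bibitem{BS} M. Beceanu and A. Soffer, A semilinear Schr\"odinger equation with random potential, arXiv:1903.03451.

\bibitem{BV} P. B\'egout and A. Vargas, Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation, \emph{Trans. Amer. Math. Soc.} 359 (2007), 5257--5282.

\bibitem{BD} A. de Bouard and A. Debussche, A stochastic nonlinear Schr\"odinger equation with multiplicative noise, \emph{Comm. Math. Phys.} 205 (1999), 161--181.

\bibitem{BFZ} Z. Brze\'zniak, B. Ferrario and M. Zanella, Invariant measures for a stochastic nonlinear and damped 2D Schr\"odinger equation, arXiv:2106.07043.

\bibitem{BLZ} Z. Brze\'zniak, W. Liu and J. Zhu, The stochastic Strichartz estimates and stochastic nonlinear Schr\"odinger equations driven by L\'evy noise, \emph{J. Funct. Anal.} 281 (2021), 109021.

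\bibitem{BM} Z. Brze\'zniak and A. Millet, On the stochastic Strichartz estimates and the stochastic nonlinear Schr\"odinger equation on a compact Riemannian manifold, \emph{Potential Anal.} 41 (2014), 269--315.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CL} T. Cazenave and P.-L. Lions, Orbital stability of standing waves for some nonlinear Schr\"odinger equations, \emph{Comm. Math. Phys.} 85 (1982), 549--561.

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, \emph{J. Funct. Anal.} 179 (2001), 409--425.

\bibitem{CGT} J. Colliander, M. Grillakis and N. Tzirakis, Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations, \emph{Comm. Pure Appl. Math.} 62 (2009), 920--968.

\bibitem{CS} P. Constantin and J.-C. Saut, Local smoothing properties of dispersive equations, \emph{J. Amer. Math. Soc.} 1 (1988), 413--439.

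\bibitem{Dod} B. Dodson, Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state, \emph{Adv. Math.} 285 (2015), 1589--1618.

\bibitem{EKZ} I. Ekren, I. Kukavica and M. Ziane, Existence of invariant measures for the stochastic damped Schr\"odinger equation, arXiv:1605.02014.

\bibitem{FXZ} C. Fan, W. Xu and Z. Zhao, Long time behavior of stochastic NLS with a small multiplicative noise, arXiv:2111.07212.

\bibitem{FKV} R. Fukuizumi, R. Killip and M. Vi\c san, Well-posedness and small-data scattering for mass-critical NLS with stochastic nonlinearity, arXiv:2612.26476.

\bibitem{HRZ} S. Herr, M. R\"ockner and D. Zhang, Scattering for stochastic nonlinear Schr\"odinger equations, \emph{Comm. Math. Phys.} 368 (2019), 843--884.

\bibitem{Hor} F. Hornung, The nonlinear stochastic Schr\"odinger equation via stochastic Strichartz estimates, \emph{J. Evol. Equ.} 18 (2018), 1085--1114.

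\bibitem{KTV} R. Killip, T. Tao and M. Vi\c san, The cubic nonlinear Schr\"odinger equation in two dimensions with radial data, \emph{J. Eur. Math. Soc.} 11 (2009), 1203--1258.

\bibitem{KV} R. Killip and M. Vi\c san, Nonlinear Schr\"odinger equations at critical regularity, in \emph{Evolution Equations}, Clay Math. Proc. 17, Amer. Math. Soc., 2013, 325--437.

\bibitem{KVZ} R. Killip, M. Vi\c san and X. Zhang, The mass-critical nonlinear Schr\"odinger equation with radial data in dimensions three and higher, \emph{Anal. PDE} 1 (2008), 229--266.

\bibitem{LXYZ} B. Liu, F. Xu, B. Yang and L. Zhang, Global well-posedness and scattering for energy-critical Schr\"odinger equations with conservative Marcus noise, arXiv:2609.37534.

\bibitem{Marcus} S.I. Marcus, Modeling and approximation of stochastic differential equations driven by semimartingales, \emph{Stochastics} 4 (1981), 223--245.

\bibitem{MV} C. Mukherjee and S.R.S. Varadhan, Brownian occupation measures, compactness and large deviations, \emph{Ann. Probab.} 44 (2016), 3934--3964.

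\bibitem{PZ} S. Peszat and J. Zabczyk, \emph{Stochastic Partial Differential Equations with L\'evy Noise}, Cambridge Univ. Press, 2007.

\bibitem{Pil} C.-A. Pillet, Asymptotic completeness for a quantum particle in a Markovian short range potential, \emph{Comm. Math. Phys.} 105 (1986), 259--280.

\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 261--290.

\bibitem{SW} M. Sauerbrey and J. van Winden, The Schr\"odinger equation with fluctuating nonlinearity in the energy space, arXiv:2609.10417.

\bibitem{Vis} N. Visciglia, On the decay of solutions to a class of defocusing NLS, \emph{Math. Res. Lett.} 16 (2009), 919--926.

\end{thebibliography}
\end{document}
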